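\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Aff}{{\mathbb{A}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[The diagonal of real quadric fibrations]{Sums of squares and the
diagonal of real quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All fields have characteristic zero. Rationality of a real variety
always means rationality over $\RR$.

\subsection{Connectedness and rationality}
A smooth projective real variety which is stably rational has a
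nonempty connected real locus. For geometrically rational surfaces,
Comessatti \cite{Com} showed that this condition implies rationality.
For threefolds it does not, and one is led to examine the properties
lying between the two.

An important one is the existence of an integral decomposition of the
diagonal. For a smooth projective variety $X$ over a field $k$, this is
equivalent to $X$ being {\em universally $\CH_0$-trivial}: the degree
$\CH_0(X_F)\to\ZZ$ is an isomorphism for every field extension $F/k$.
Stably rational varieties have this property, and it forces all
unramified cohomology of $X$ to come from the ground field.

Colliot-Th\'el\`ene and Pirutka \cite{CTP} singled out the real
threefolds
\begin{equation}\label{Eq:CTP}
x^2+y^2+z^2\ =\ u\,p(u),
\end{equation}
where $p$ is a polynomial which is positive on $\RR$. Their smooth
projective models are rational over $\CC$ and have connected real
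locus, and the intermediate Jacobian does not obstruct their
rationality over $\RR$. Do they have a decomposition of the diagonal?

Two methods are given in \cite{CTP}, each providing a positive answer
in special cases. The first needs the divided difference of $up(u)$ to
be nonnegative, that is, it needs $up(u)$ to be monotone. For
$p=u^2+au+b$ this means $b\geq a^2/3$, whereas positivity of $p$ only
means $b>a^2/4$. The second applies to certain quadratic $p$ for which
the associated elliptic curve has complex multiplication. The general
case was left open. In the other direction, Benoist and Pirutka
\cite{BP} used unramified cohomology to show that over the real closed
field of Puiseux series such threefolds can fail to be stably rational.

\subsection{Fibrations over the line}
We show that over $\RR$ the answer is always positive, and that the
same holds for any larger number of squares.

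\begin{theorem}\label{Th:line}
Let $N\geq3$, let $g\in\RR[u]$ be nonzero, and let $X$ be a smooth
projective model of
$$y_1^2+\cdots+y_N^2\ =\ g(u).$$
Then the following are equivalent:
\begin{enumerate}
\item $X$ is universally $\CH_0$-trivial;
\item $X(\RR)$ is nonempty and connected.
\end{enumerate}
In particular, every smooth projective model of a threefold
\eqref{Eq:CTP} has an integral decomposition of the diagonal.
\end{theorem}

The result can be stated without equations.

\begin{corollary}\label{Cor:spheres}
Let $X$ be a smooth projective real variety with a morphism
$X\to\PP^1_\RR$ whose generic fiber is a smooth quadric of dimension at
least $2$. Assume that only finitely many real fibers contain a real
line. Then $X$ is universally $\CH_0$-trivial if and only if $X(\RR)$
is nonempty and connected.
\end{corollary}

The proof builds on the first method of \cite{CTP}. The idea of
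applying Pfister's theorem on sums of squares to a divided difference
is theirs. What we add is the observation that monotonicity belongs to
the equation and not to the variety. One may multiply $up(u)$ by the
square of any nonzero rational function without changing the function
field, and Weierstrass approximation supplies a square for which the
product is increasing. This is where we use that $\RR$ is archimedean,
as one must expect to do in view of \cite{BP}.

We should say clearly what is not proved. We do not know whether all
the threefolds \eqref{Eq:CTP} are stably rational.
Theorem \ref{Th:line} shows that this cannot be disproved by unramified
cohomology, or by any argument which obstructs a decomposition of the
diagonal.

\subsection{Bases of higher dimension}
The approximation can be carried out with parameters. We deduce Theorem
\ref{Th:line} from the case $n=0$ of the following statement.

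\begin{theorem}\label{Th:family}
Let $B$ be a smooth projective real variety of dimension $n$ which is
universally $\CH_0$-trivial, for instance a rational one. Let
$g\in\RR(B)[u]$ be monic of odd degree. Assume that
\begin{enumerate}
\item the coefficients of $g$ are regular at every point of $B(\RR)$,
and
\item for each $b\in B(\RR)$ the polynomial $g(b,u)$ has exactly one
real root, and this root is simple.
\end{enumerate}
Then for every $N>2^{n+1}$, any smooth projective model of
$$y_1^2+\cdots+y_N^2\ =\ g(b,u)$$
is universally $\CH_0$-trivial.
\end{theorem}

The bound on $N$ does not depend on $g$. Some hypothesis beyond
connectedness is needed as soon as the right hand side involves two
variables, however many squares there are:

\begin{proposition}\label{Prop:annulus}
Let $N=2^m$ with $m\geq2$. A smooth projective model of
$$y_1^2+\cdots+y_N^2\ =\ (x_1^2+x_2^2-1)(2-x_1^2-x_2^2)$$
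has nonempty connected real locus, and is not universally
$\CH_0$-trivial.
\end{proposition}

\subsection{Standard facts}\label{Sec:facts}
Varieties are geometrically integral unless they are auxiliary curves.
We write $\varphi_N$ for the quadratic form $y_1^2+\cdots+y_N^2$. The
proofs do not depend on the results of \cite{CTP} or \cite{BP}. We use
the following facts.

\begin{enumerate}
\item[\bf (F.1)] Let $X$ be a smooth projective variety over $k$, put
$F=k(X)$, and let $\eta\in X(F)$ be the generic point. Then $X$ is
universally $\CH_0$-trivial if and only if $[\eta]\in\CH_0(X_F)$ lies
in the image of $\CH_0(X)$. In this case every unramified class in
$H^i(F,\ZZ/2)$ comes from $H^i(k,\ZZ/2)$. The property is a birational
invariant of smooth projective varieties. See \cite{Mer} and
\cite{ACP}.

\item[\bf (F.2)] On a smooth projective quadric of positive dimension
over a field, every zero-cycle of degree $0$ is rationally equivalent
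to $0$ (Swan \cite{Swan}, Karpenko \cite{Kar}).

\item[\bf (F.3)] Let $Y$ be a smooth real variety of dimension $d$. A
rational function which is regular and nonnegative at the real points
of a dense Zariski open subset of $Y$ is a sum of $2^d$ squares in
$\RR(Y)$ (Artin, Pfister; see \cite{Pf} and \cite[Chapter XI]{Lam}).

\item[\bf (F.4)] If $a$ is a nonzero value of $\varphi_{2^d}$ over a
field $L$, then $a\varphi_{2^d}$ is isometric to $\varphi_{2^d}$ over
$L$ (Pfister; see \cite[Chapter X]{Lam}).

\item[\bf (F.5)] For a smooth projective real variety $X$, the number
of connected components of $X(\RR)$ is a birational invariant, and two
real points in different components are not rationally equivalent
\cite{CTI}.
\end{enumerate}

\section{Zero-cycles on a fibration in quadrics}

In this section $k$ is any field and $N\geq3$.

\subsection{The standard model}\label{Sec:model}
Let $G\in k(u)^*$. Write $G=gh^2$ with $g\in k[u]$ squarefree and
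$h\in k(u)^*$. Let $2e$ be the least even integer with $2e\geq\deg g$,
and put $g^*(v)=v^{2e}g(1/v)$. This polynomial is also squarefree.
Consider the two hypersurfaces
$$\varphi_N(y)=g(u)\,t^2
\qquad\text{and}\qquad
\varphi_N(y')=g^*(v)\,t^2$$
in $\PP^N\times\Aff^1$, and glue them by $v=1/u$ and $y'=v^ey$. The
result is a closed subvariety of a projective bundle over $\PP^1_k$. It
is smooth because $g$ and $g^*$ have simple roots. We denote it by
$$\pi\colon X_G\ \longrightarrow\ \PP^1_k.$$
It is a smooth projective model of $\varphi_N(y)=G(u)$, and its generic
fiber is the quadric defined by the form
$$q\ =\ \varphi_N\perp\langle-G(u)\rangle .$$

Each closed fiber of $\pi$ is either a smooth quadric, or a cone whose
vertex is rational over the residue field. If $G$ has odd order at
infinity, then the fiber at infinity is a cone, and we denote its
vertex by $x_\infty\in X_G(k)$.

\subsection{Cycles and their images in the line}
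Fix an extension $F/k$. We write $X=X_G$ and $K=F(u)$. The next two
lemmas are the easy part of the description of zero-cycles on quadric
fibrations due to Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}. We
include the proofs.

\begin{lemma}\label{Lem:vertical}
Let $Z$ be a zero-cycle on $X_F$ such that $\pi_*Z$ is the zero cycle
on $\PP^1_F$. Then $Z$ is rationally equivalent to $0$.
\end{lemma}

{\bf Proof.} Write $Z=\sum Z_P$, where $Z_P$ is supported in the fiber
over the closed point $P$. By assumption each $Z_P$ has degree $0$. If
the fiber is smooth, (F.2) applies. If it is a cone, each closed point
of the fiber is joined to the vertex by a line defined over the residue
field of that point. Hence $Z_P$ is rationally equivalent to a multiple
of the vertex, and the multiple is $0$ by degree. \qed

\medskip

Let $\cN\subset K^*$ be the set of functions $f$ for which there is a
zero-cycle $Z$ on $X_F$, rationally equivalent to $0$, with
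$\pi_*Z=\dv(f)$. It is a subgroup of $K^*$.

\begin{lemma}\label{Lem:values}
Every nonzero value of $q$ over $K$ belongs to $\cN$.
\end{lemma}

{\bf Proof.} Let $K'/K$ be a finite extension over which $q$ is
isotropic, and let $C$ be the normalization of $\PP^1_F$ in $K'$. An
isotropic vector gives a $K'$-point of the generic fiber of $\pi$. It
extends to a morphism $j\colon C\to X_F$ over $\PP^1_F$. For
$\lambda\in K'^*$ the cycle $j_*\dv(\lambda)$ is rationally equivalent
to $0$, and
$$\pi_*j_*\dv(\lambda)\ =\ \dv\big(N_{K'/K}(\lambda)\big)$$
by \cite[Proposition 1.4]{Ful}. So $\cN$ contains all norms from
$K'^*$. If $q$ is isotropic over $K$, we get $\cN=K^*$.

Assume now that $q$ is anisotropic, and let $f=q(z)$ with $z\neq0$. The
first basis vector $e_1$ satisfies $q(e_1)=1$. If $z$ is not
proportional to $e_1$, then $q(Te_1-z)$ is a monic quadratic polynomial
in $T$ with constant term $f$, and it has no root in $K$. Adjoining a
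root gives a quadratic extension $K'$ over which $q$ is isotropic, and
the norm of this root is $f$. If $z=ce_1$, then $f=c^2$ is the norm of
$c$ from any one of the quadratic extensions just constructed. \qed

\subsection{The divided difference}

\begin{proposition}\label{Prop:criterion}
Assume that $G\in k(u)^*$ has odd order at infinity, and that
$$r(s,u)\ =\ \frac{G(s)-G(u)}{s-u}$$
is a quotient of two nonzero sums of $N$ squares in $k(s,u)$. Let
$F=k(X_G)$, and let $\eta\in X_G(F)$ be the generic point. Then
$$[\eta]\ =\ [x_\infty]\qquad\text{in }\CH_0\big((X_G)_F\big).$$
\end{proposition}

{\bf Proof.} We have $F=k(s,y_1,\dots,y_N)$, where $s$ is
transcendental over $k$ and $\varphi_N(y)=G(s)$. The point $\pi(\eta)$
is the $F$-point $u=s$ of the line. In $K=F(u)$ we compute
$$q(y_1,\dots,y_N,1)\ =\ G(s)-G(u)\ =\ (s-u)\,r(s,u).$$
This is a nonzero value of $q$. A sum of $N$ squares in
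$k(s,u)\subset K$ is also a value of $q$. By Lemma \ref{Lem:values},
both $(s-u)r$ and $r$ belong to $\cN$, and hence so does $s-u$.

Thus there is a zero-cycle $Z$, rationally equivalent to $0$, with
$$\pi_*Z\ =\ [s]-[\infty]\ =\ \pi_*\big([\eta]-[x_\infty]\big).$$
Apply Lemma \ref{Lem:vertical} to $[\eta]-[x_\infty]-Z$. \qed

\medskip

The hypothesis on $r$ will be checked with the following well-known
property of Pfister neighbors.

\begin{lemma}\label{Lem:neighbor}
Let $L$ be a formally real field, and let $a\in L^*$ be a sum of $2^d$
squares. If $N>2^{d-1}$, then $a$ is a quotient of two nonzero sums of
$N$ squares.
\end{lemma}

{\bf Proof.} We may assume $N\leq2^d$. Put $\varphi=\varphi_{2^d}$. By
(F.4) there is a linear automorphism $T$ of $L^{2^d}$ with
$\varphi(Tz)=a\varphi(z)$ for all $z$. Let $E$ be the span of the first
$N$ basis vectors. As $2N>2^d$, there is a nonzero
$z\in E\cap T^{-1}E$. Since $L$ is formally real, $\varphi(z)\neq0$,
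and $a=\varphi(Tz)/\varphi(z)$. \qed

\section{Real fibrations}

\subsection{An increasing representative of the square class}

\begin{lemma}\label{Lem:increasing}
Let $B$ be a smooth projective real variety with $B(\RR)\neq\emptyset$.
Let $g\in\RR(B)[u]$ be monic of odd degree, satisfying conditions
{\rm(1)} and {\rm(2)} of Theorem \ref{Th:family}. Then there is a
rational function $h$ on $B\times\PP^1$, regular and nonzero at every
real point, such that $G=gh^2$ satisfies
$$\frac{\partial G}{\partial u}(b,u)\ >\ 0
\qquad\text{for all }(b,u)\in B(\RR)\times\RR.$$
\end{lemma}

{\bf Proof.} Let $2m+1$ be the degree of $g$, and let $\theta(b)$ be
the real root of $g(b,u)$. Since this root is unique and simple, the
implicit function theorem shows that $\theta$ is a $C^\infty$ function
on $B(\RR)$. Put $w=u-\theta(b)$ and write $g=w\,p$. Then $p$ is monic
of degree $2m$ in $u$, its coefficients are $C^\infty$ functions of
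$b$, and it is positive on $B(\RR)\times\RR$.

Consider the compact manifold $M=B(\RR)\times\PP^1(\RR)$. The function
$$\rho\ =\ \frac{p}{(1+w^2)^m}$$
is a quotient of two monic polynomials in $u$ of the same degree,
neither of which has a real zero. It therefore extends to a positive
$C^\infty$ function on $M$, equal to $1$ along $u=\infty$. The vector
field
$$D\ =\ w\,\frac{\partial}{\partial u}$$
also extends smoothly to $M$, because in the coordinate $v=1/u$ it
equals $-v(1-\theta v)\,\partial/\partial v$.

Embed $B\times\PP^1$ in a real projective space. The complement of the
quadric $\sum x_i^2=0$ cuts out an affine open subset of $B\times\PP^1$
which contains $M$. So $M$ is a compact submanifold of an affine space
whose coordinates are regular functions along $M$. By the Weierstrass
theorem for $C^1$ approximation, there are polynomials $h$ in these
coordinates arbitrarily close to $\rho^{-1/2}$ in $C^1(M)$. The
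function $\epsilon=\rho h^2$ is then arbitrarily close to $1$ in
$C^1(M)$. Choose $h$ so that
$$\epsilon>\tfrac12\qquad\text{and}\qquad|D\epsilon|<\tfrac12
\qquad\text{on }M.$$
In particular $h$ has no zero on $M$. On $B(\RR)\times\RR$ we have
$G=gh^2=w(1+w^2)^m\epsilon$, and hence
$$\frac{\partial G}{\partial u}\ =\
(1+w^2)^m\,(\epsilon+D\epsilon)\ +\ 2m\,w^2(1+w^2)^{m-1}\epsilon
\ >\ 0.$$
\qed

\subsection{Proof of Theorem \ref{Th:family}}
Since $B$ has a zero-cycle of degree $1$, it has a real point $b_0$. In
particular $k=\RR(B)$ is formally real. Take $G=gh^2\in k(u)$ as in
Lemma \ref{Lem:increasing}. It has odd order at infinity, and the
substitution $y\mapsto hy$ identifies the function fields of
$\varphi_N(y)=g$ and $\varphi_N(y)=G$.

The divided difference
$$r(b,s,u)\ =\ \frac{G(b,s)-G(b,u)}{s-u}$$
is a rational function on $B\times\Aff^2$. It is regular and positive
at every real point with $s\neq u$, because $G(b,\cdot)$ is strictly
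increasing on $\RR$. By (F.3) it is a sum of $2^{n+2}$ squares in
$k(s,u)$. As $N>2^{n+1}$, Lemma \ref{Lem:neighbor} shows that it is a
quotient of two nonzero sums of $N$ squares. So Proposition
\ref{Prop:criterion} applies to the $k$-variety $X_G$. When $B$ is a
point, the proof is complete by (F.1).

In general, resolution of singularities gives a smooth projective real
variety $V$ with a morphism $f\colon V\to B$ whose generic fiber is
$X_G$. By birational invariance it suffices to treat $V$. Let
$F=\RR(V)=k(X_G)$, let $\eta\in V(F)$ be the generic point, and put
$\xi=f(\eta)\in B(F)$. The point $x_\infty\in X_G(k)$ defines a
rational section $\sigma$ of $f$. The fiber of $V_F\to B_F$ over $\xi$
is $(X_G)_F$, so Proposition \ref{Prop:criterion} gives
$$[\eta]\ =\ [\sigma(\xi)]\qquad\text{in }\CH_0(V_F).$$

Let $\Gamma\subset B\times V$ be the closure of the graph of $\sigma$.
As a correspondence it defines a homomorphism
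$\Gamma_*\colon\CH_0(B_F)\to\CH_0(V_F)$, compatible with the
corresponding homomorphism over $\RR$. Since $\sigma$ is defined at
$\xi$, we have $\Gamma_*[\xi]=[\sigma(\xi)]$. By the assumption on $B$
we also have $[\xi]=[b_0]$ in $\CH_0(B_F)$. Therefore
$$[\eta]\ =\ \Gamma_*[b_0],$$
and the right hand side comes from $\CH_0(V)$. We conclude by (F.1).
\qed

\subsection{Proof of Theorem \ref{Th:line}}
Assume (1). A zero-cycle of degree $1$ on $X$ contains a real point in
its support. Any two real points are rationally equivalent, so $X(\RR)$
is connected by (F.5).

Assume (2). By (F.1) and (F.5) we may suppose that $g$ is squarefree
and that $X$ is the model $X_g$ of Section \ref{Sec:model}. Let $S$ be
the set of points of $\PP^1(\RR)$ over which the fiber is singular.
These are the real zeros of the binary form of degree $2e$ associated
with $g$. They are simple, so the form changes sign at each of them and
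$S$ has even cardinality. The real locus of a fiber is a sphere, a
point or empty, according as the form is positive, zero or negative.

If $S$ is empty, then $g$ is positive on $\RR$ and hence is a sum of
two squares in $\RR[u]$. The generic fiber of $\pi$ is then a quadric
with a rational point. So $X$ is rational, and (1) holds.

If $S$ has $2j>0$ points, then $\pi(X(\RR))$ is a union of $j$ disjoint
closed arcs. Thus $j=1$. After a real change of coordinate on $\PP^1$
we may assume that the arc is $[0,\infty]$. Then $g=u\,p(u)$ with $p$
positive on $\RR$, and after scaling the $y_i$ we may assume that $p$
is monic. Now Theorem \ref{Th:family} applies, with $B$ a point and
$N\geq3>2$. \qed

\subsection{Proof of Corollary \ref{Cor:spheres}}
We use Witt's theorem \cite{Witt}: a quadratic form of dimension at
least $3$ over $\RR(u)$ which is indefinite at all but finitely many
real points is isotropic.

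Let $q$ be a diagonal form of dimension $N+1\geq4$ over $\RR(u)$
defining the generic fiber. A smooth real quadric of signature $(a,b)$
contains a real line exactly when $a,b\geq2$. So, after multiplying $q$
by a polynomial with suitable signs, we may assume that $q$ has
negative index at most $1$ at almost all real points.

Let $q'$ be any nondegenerate form of dimension at least $2$ with this
property. Then $q'\perp\langle-1\rangle$ is isotropic by Witt's
theorem, so $q'\simeq\langle1\rangle\perp q''$, and $q''$ again has
negative index at most $1$ at almost all real points. Repeating this,
we get $q\simeq\varphi_N\perp\langle-g\rangle$ for some nonzero
$g\in\RR[u]$. The corollary follows from Theorem \ref{Th:line}. \qed

\section{A fibration over the plane}

\subsection{The real locus}
Put $g_1=x_1^2+x_2^2-1$ and $g_2=2-x_1^2-x_2^2$, so that
$$g_1+g_2\ =\ 1.$$
Let $N=2^m$ with $m\geq2$. The real locus of the affine hypersurface
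$\varphi_N(y)=g_1g_2$ is compact and consists of smooth points. It is
connected, since it maps onto a closed annulus with connected fibers.
Let $V$ be a smooth projective compactification of the smooth locus of
the hypersurface. The real points of a dense Zariski open subset of $V$
are dense in $V(\RR)$. So no real points have been added, and $V(\RR)$
is nonempty and connected.

\subsection{Proof of Proposition \ref{Prop:annulus}}
We follow the method of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.
We use the fact that a symbol in Galois cohomology modulo $2$ vanishes
if and only if the associated Pfister form is hyperbolic \cite{OVV}.

Let $F=\RR(V)$. Since $g_1g_2$ is a sum of $2^m$ squares in $F$, we
have
$$\alpha\ :=\ (-1)^{\cup m}\cup(g_1)\ =\ (-1)^{\cup m}\cup(g_2)
\qquad\text{in }H^{m+1}(F,\ZZ/2).$$
By (F.1) it is enough to show that $\alpha$ is unramified and does not
come from $\RR$.

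Let $\nu$ be a discrete valuation of $F$, trivial on $\RR$. If
$\nu(g_1)$ or $\nu(g_2)$ is even, the residue of $\alpha$ is zero. If
both are odd, the relation $g_1+g_2=1$ forces both to be negative. Then
$\nu(x_1^2+x_2^2)=\nu(g_1)$ is odd, so $-1$ is a square in the residue
field, and the residue $(-1)^{\cup m}$ is again zero. Thus $\alpha$ is
unramified.

Suppose that $\alpha=0$. Then
$\psi=\varphi_N\otimes\langle1,-g_1\rangle$ is hyperbolic over $F$.
Over $L=\RR(x_1,x_2)$ this form is anisotropic, because it is definite
at an ordering where $g_1<0$. The field $F$ is the function field over
$L$ of the quadric defined by
$q=\varphi_N\perp\langle-g_1g_2\rangle$. By the Cassels--Pfister
subform theorem \cite[Chapter X]{Lam}, an anisotropic form which
becomes hyperbolic over this field contains a scalar multiple of $q$.
Now take an ordering of $L$ where $g_2<0$, and hence $g_1>0$. There $q$
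is definite of dimension $N+1$, while $\psi$ has signature $(N,N)$.
This is a contradiction, so $\alpha\neq0$.

Finally, $F$ is formally real, and in any ordering of $F$ the relations
$g_1g_2>0$ and $g_1+g_2=1$ give $g_1>0$. So $\alpha$ vanishes in a real
closure of $F$, while the nonzero element of $H^{m+1}(\RR,\ZZ/2)$ does
not. Hence $\alpha$ does not come from $\RR$. \qed

\end{document}
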